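\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\tv}{\tilde v}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\mq}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Kyle--Back equilibria with arbitrary risk aversion\\ and arbitrary beliefs: existence and uniqueness}
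\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the continuous time Kyle--Back model with an exponential utility insider has an equilibrium for every risk aversion, every number of assets and every prior with a finite mean. The equilibrium comes from a convex minimization problem, and its price is the drift of a F\"ollmer process. For non-degenerate priors it is unique among all path-dependent pricing rules and all continuous semimartingale strategies, provided that the insider may abstain and the market maker breaks even. An example shows that the second condition cannot be dropped. The pricing rule is continuous before maturity if and only if the prior has a finite exponential moment.
\end{abstract}

\section{Introduction}

This paper establishes existence and uniqueness of equilibrium in the insider trading model of Kyle \cite{kyle} and Back \cite{back} when the informed trader is risk averse. In this model, a trader who knows the terminal value $\tv$ of $n$ assets hides her orders in Brownian noise. A market maker sees only the aggregate order flow and quotes the conditional expectation of $\tv$. The trader has exponential utility with parameter $\gamma>0$, and the prior of the market maker is denoted by $\nu$.

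Gaussian priors were treated by Baruch \cite{baruch} and Cho \cite{cho}; see \cite{cen} for Gaussian models with imperfect information. Bose and Ekren \cite{be1} reduced the non-Gaussian problem to a fixed point involving an optimal transport map. They solved it for $n=1$ and small $\gamma$, when $\nu$ has a smooth density that is either strongly log-concave or compactly supported and bounded below. In \cite{be2} they covered $n\ge1$, again for small $\gamma$ and strongly log-concave $\nu$. As reported in \cite{be1}, the thesis of Shi \cite{shi} allows any $\gamma$, for one asset with a bounded price and absolutely continuous strategies. The lognormal prior is covered by none of these results, although the numerical scheme of \cite{be1} converges for it.

Less is known about uniqueness. The results of \cite{back,cho} hold within classes of pricing rules of a prescribed form. Qiao and Zhang \cite{qz} obtain uniqueness without such a restriction for a risk neutral trader with bounded trading rates and a trading cost, a finitely supported prior and a short horizon. The one-period Gaussian risk neutral model was recently settled by Monteiro and Tourky \cite{mt}.

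We prove three results.
\begin{itemize}
\item An equilibrium exists for all $\gamma>0$, all $n\geq1$ and all $\nu$ with a finite first moment (Theorem \ref{thm:exist}). Without a first moment, rational prices are not defined. For the priors of \cite{be1} supported on an interval, and for many others, we obtain an equilibrium in the exact sense of that paper for every $\gamma$ (Corollary \ref{cor:be}).
\item For non-degenerate $\nu$ this is the only \emph{competitive} equilibrium, meaning one in which the insider may abstain and the market maker expects no loss (Theorem \ref{thm:unique}). We assume no Markov structure, monotonicity, inconspicuous trading or full revelation. Without the break-even condition, doubling strategies produce other equilibria (Proposition \ref{prop:doubling}).
\item The pricing rule is continuous before maturity exactly when $\nu$ has a finite exponential moment (Theorem \ref{thm:reg}). For a lognormal prior, therefore, a competitive equilibrium exists, but none exists with a pricing rule in the smooth class of \cite{be1}.
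\end{itemize}

We take from \cite{be1,be2} the fixed point equation, the Cole--Hopf potential and the decomposition of the utility by a change of measure. Those papers extend the transport approach of \cite{bcel}. Instead of the Schauder and Caffarelli theorems, we use the fact that the fixed point minimizes a convex functional. The method is the one used for moment measures in \cite{bb,ck}, with the perturbation argument of Gangbo \cite{gangbo}; a related functional appears for the Schr\"odinger--Bass bridge \cite{sbb}. The equilibrium price is then the drift of a F\"ollmer process \cite{follmer,lehec}. For heavy tails, recovering this process from the order flow is an innovations problem in the spirit of \cite{am}.

Uniqueness follows from two bounds on the average certainty equivalent of the insider. Her freedom to deviate forces it to be at least the minimum of our functional. The break-even condition forces it to be at most that minimum. The second bound is a duality inequality of the kind found in \cite{bd,mbb}.

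Section \ref{s:model} describes the model and Section \ref{s:fixed} states the fixed point theorem. The main results are given in Section \ref{s:main} and proved in Sections \ref{s:exist}--\ref{s:reg}. Section \ref{s:construct} constructs the fixed point and does not depend on Sections \ref{s:main}--\ref{s:reg}.

\subsection{Notations}

Let $\cC$ be the space of continuous $\R^n$-valued paths on $[0,T]$ that start at $0$, with the uniform norm, the canonical process $\omega$ and the Wiener measure $\WW$. We write $g=N(0,I)$, $\rho_t$ for the density of $N(0,tI)$, and $\phi^c$ for the convex conjugate of $\phi$. For continuous semimartingales, $\langle X,P\rangle=\sum_i\langle X^i,P^i\rangle$, $\mq{X}$ is the matrix $(\langle X^i,X^j\rangle)_{i,j}$, and $\cE$ is the stochastic exponential. We put $A:A'=\tr(A^\top A')$. A measure is \emph{non-degenerate} if no affine hyperplane carries it.

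\section{Problem Formulation}\label{s:model}

Let $\tv$ have law $\nu$ on $\R^n$, and let $B$ be an independent $n$-dimensional Brownian motion. Our only standing assumption is
\[
\int|v|\,\nu(dv)<\infty .
\]
The filtration $(\cF_t)$ of the informed trader is the usual augmentation of the one generated by $\tv$ and $B$. The noise orders are $Z=\sigma B$, with $\sigma$ an invertible matrix. If the informed trader holds $X$, the market maker observes $Y=X+Z$, whose augmented filtration is $(\cF^m_t)$.

\begin{defn}
A pricing rule is a Borel map $H:[0,T)\times\cC\to\R^n\cup\{\infty\}$ with $H(t,y)=H(t,y_{\cdot\wedge t})$. A continuous $\cF$-semimartingale $X$ with $X_0=0$ is admissible, written $X\in\cA(H)$, if $P_t=H(t,Y)$ is finite and extends to a continuous $\cF$-semimartingale on $[0,T]$, and
\begin{equation}\label{eq:adm}
\E\Big[\cE\Big(\gamma\int(\tv-P)\cdot dZ\Big)_T\Big]=1 .
\end{equation}
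\end{defn}

Condition \eqref{eq:adm} is the admissibility condition of \cite{be1}, and the smooth rules used there are pricing rules in our sense. The value $\infty$ means that no price is quoted. Our equilibrium rule can take this value only when $\nu$ has no exponential moment, and then only on a $\WW$-null set.

The profits of the informed trader and of the market maker are
\[
W=\int_0^T(\tv-P)\cdot dX-\langle X,P\rangle_T,\qquad
\Pi=(P_T-\tv)\cdot Y_T-\int_0^TY\cdot dP .
\]

\begin{defn}
A pair $(H,X)$ with $X\in\cA(H)$ is an equilibrium if $P_t=\E[\tv|\cF^m_t]$ for all $t$, and $X$ maximizes $\E[-\gamma e^{-\gamma W}|\cF_0]$ over $\cA(H)$. The equilibrium is competitive if in addition:
\begin{itemize}
\item[(C1)] $0\in\cA(H)$;
\item[(C2)] $W$ and $\Pi$ are integrable, and $\E[\Pi|\cF^m_t]\ge-\int_0^tY\cdot dP$ for all $t\in[0,T]$.
\end{itemize}
\end{defn}

Condition (C1) allows the informed trader not to trade. By Girsanov's theorem, it then makes every $X=\int\theta\,dt$ with $\int_0^T|\theta|^2dt$ bounded admissible. Condition (C2) says that the market maker never expects to lose from continuing to trade.

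\begin{remark}\label{rem:C2}
Suppose that $\nu$ has a second moment. Then (C2) holds in every equilibrium with $\E\sup_t|Y_t|^2<\infty$, in particular whenever $Y$ has the law of $Z$. Indeed, $\int Y\cdot dP$ is then a martingale by the Burkholder--Davis--Gundy inequality, and $W=-\Pi-\int_0^T(\tv-P)\cdot dZ+\langle Z,P\rangle_T$.
\end{remark}

Replace $B_t,X_t,\tv,P_t$ by
\[
T^{-1/2}B_{Tt},\qquad T^{-1/2}\sigma^{-1}X_{Tt},\qquad\gamma\sqrt T\sigma^\top\tv,\qquad\gamma\sqrt T\sigma^\top P_{Tt}.
\]
This multiplies $W$ and $\Pi$ by $\gamma$ and preserves the definitions. All our hypotheses on $\nu$ are invariant under invertible linear maps. Hence, \emph{without loss of generality, $T=\gamma=1$ and $\sigma=I$ from now on.}

For a strategy whose price is a continuous semimartingale, set
\[
N=\int(\tv-P)\cdot dB,\qquad G=W+N_1-\tfrac12\langle N\rangle_1,\qquad\chi=Y+\int P\,dt .
\]
Then $e^{-W}=e^{-G}\cE(N)_1$, and rearranging terms gives
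\begin{align}
G&=\tv\cdot\chi_1-\tfrac12|\tv|^2-\int_0^1P\cdot d\chi+\tfrac12\int_0^1|P|^2dt-\langle X,P\rangle_1\label{eq:G1}\\
&=-\Pi+\langle B,P\rangle_1-\tfrac12\int_0^1|\tv-P|^2dt.\label{eq:G2}
\end{align}

\section{A fixed point problem}\label{s:fixed}

The results of this section are proved in Section \ref{s:construct}. Let $\cK$ be the set of convex functions $\phi:\R^n\to\R$ with $\int e^\phi dg\le1$, and define
\[
c_\phi(v)=\phi^c(v)-\tfrac12|v|^2,\qquad J(\phi)=\int c_\phi\,d\nu .
\]

\begin{thm}\label{thm:fixed}
There is exactly one convex function $\phi^*$ such that $\mu=e^{\phi^*}g$ is a probability measure and $\nabla\phi^*$ pushes $\mu$ forward to $\nu$. It is the unique minimizer of $J$ on $\cK$. Moreover, $\phi^*(x)\le|x|^2/2$, $c^*:=c_{\phi^*}\ge0$ and $J(\phi^*)<\infty$.
\end{thm}

Up to a translation, this is the fixed point of \cite{be1,be2}. For $t\in(0,1)$ let
\begin{equation}\label{eq:u}
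u(t,x)=\int e^{\phi^*(y)}\rho_{1-t}(y-x)\,dy=\int\ell_t(x,y)\,\mu(dy),\qquad\Gamma=\log u,
\end{equation}
where
\[
\ell_t(x,y)=\frac{\rho_{1-t}(y-x)}{\rho_1(y)}=(1-t)^{-n/2}\exp\Big(\frac{x\cdot y-t|y|^2/2-|x|^2/2}{1-t}\Big).
\]
We also put $\Gamma(1,\cdot)=\phi^*$.

\begin{lemma}\label{lem:Gamma}
\textup{(i)} $\Gamma$ is continuous on $(0,1]\times\R^n$ and smooth on $(0,1)\times\R^n$, where $\partial_t\Gamma+\frac12\Delta\Gamma+\frac12|\nabla\Gamma|^2=0$ and $D^2\Gamma\ge0$. If $\nu$ is non-degenerate, $D^2\Gamma$ is positive definite.

\textup{(ii)} We have $\Gamma(t,x)\geq\phi^*(x)$ and $\Gamma(t,0)\le0$. For each $s>0$, $|\nabla\Gamma(t,x)|\le C_s(1+|x|)$ when $s\le t<1$, and the subgradients of $\phi^*$ obey the same bound.

\textup{(iii)} Let $\chi$ be a continuous semimartingale with $\chi_0=0$ such that $q_t=\nabla\Gamma(t,\chi_t)$ has bounded paths. Then, with the last integral understood as an improper one,
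\[
\phi^*(\chi_1)=\int_0^1q\cdot d\chi-\frac12\int_0^1|q|^2dt+\frac12\int_0^1D^2\Gamma(t,\chi_t):(d\mq{\chi}_t-I\,dt).
\]
\end{lemma}

The law of the F\"ollmer process of $\mu$ is $\LL=e^{\phi^*(\omega_1)}\WW$. It is equivalent to $\WW$, and it is the mixture of Brownian bridges from $0$ whose endpoint has law $\mu$.

\begin{lemma}\label{lem:follmer}
Under $\LL$, let $V=\nabla\phi^*(\omega_1)$ and $p_t=\nabla\Gamma(t,\omega_t)$.

\textup{(i)} The process $p$ extends to a continuous martingale on $[0,1]$ with $p_1=V$. The process $\hat B=\omega-\int p\,dt$ is a Brownian motion, and $dp_t=D^2\Gamma(t,\omega_t)\,d\hat B_t$.

\textup{(ii)} $\E^\LL|\omega_1|<\infty$, $\ \E^\LL\exp\big(\frac{|V-\omega_1|^2}{2n+4}\big)<\infty$, and $\E^\LL\int_0^1|V-p_t|^2dt<\infty$.
\end{lemma}

We need to recover $\omega$ from $\hat B$, although $\nabla\Gamma$ may be singular at $(0,0)$. Define
\[
k(t,x)=\int|y|^2\ell_t(x,y)\,\mu(dy),\qquad\cD=\Big\{x\in\cC:\int_0^{1/2}k(t,x_t)\,dt<\infty\Big\},
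\]
and, for $x\in\cD$,
\[
\Phi(x)_t=x_t-\int_0^t\nabla\Gamma(s,x_s)\,ds .
\]

\begin{lemma}\label{lem:inverse}
The map $\Phi:\cD\to\cC$ is well defined and injective. Its range and its inverse are Borel. If $y\in\Phi(\cD)$ and $y'=y$ on $[0,t]$ for some $t>0$, then $y'\in\Phi(\cD)$ and $\Phi^{-1}(y')=\Phi^{-1}(y)$ on $[0,t]$. Finally, $\LL(\cD)=1$ and $\Phi$ pushes $\LL$ forward to $\WW$.
\end{lemma}

\section{Main Results}\label{s:main}

Define the pricing rule $H^*$ by $H^*(0,y)=\E\tv$ and, for $t>0$,
\[
H^*(t,y)=\nabla\Gamma\big(t,\Phi^{-1}(y)_t\big)\ \text{ if }y\in\Phi(\cD),\qquad H^*(t,y)=\infty\ \text{ otherwise}.
\]
Let $\mu_v$ be the conditional law of $\omega_1$ given $V=v$ under $\LL$, and set
\[
b^v(t,x)=\nabla_x\log\int\ell_t(x,y)\,\mu_v(dy).
\]
The strategy $X^*$ is defined by
\begin{equation}\label{eq:strategy}
d\chi_t=b^{\tv}(t,\chi_t)\,dt+dB_t,\quad\chi_0=0,\qquad
dX^*_t=\big(b^{\tv}(t,\chi_t)-\nabla\Gamma(t,\chi_t)\big)dt .
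\end{equation}
It uses no randomization, even when $\nu$ has atoms. If $\nu$ has a density, then $\mu_v$ is the Dirac mass at $\nabla(\phi^*)^c(v)$. The trading rate is then $(\nabla(\phi^*)^c(\tv)-\xi_t)/(1-t)$ with $\xi_t=\chi_t+(1-t)P_t$, as in \cite{be1,be2}.

\begin{thm}[Existence]\label{thm:exist}
For every $\nu$ with a finite first moment, and hence for every $\gamma,T,\sigma$ in the original units, $(H^*,X^*)$ is a competitive equilibrium. The order flow is an $\cF^m$-Brownian motion, $P_1=\tv$, and $\E[e^{-W}|\cF_0]=e^{-c^*(\tv)}$.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:unique}
Let $\nu$ be non-degenerate and let $(H,X)$ be a competitive equilibrium. Then:
\begin{itemize}
\item[(i)] $H(\cdot,y)=H^*(\cdot,y)$ for $\WW$-almost every $y$;
\item[(ii)] $(\tv,Y,P)$ has the same law as under $(H^*,X^*)$, and $\E[e^{-W}|\cF_0]=e^{-c^*(\tv)}$;
\item[(iii)] $X$ has finite variation, and $X=X^*$ if $X$ is adapted to the filtration of $\tv$ and $Y$.
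\end{itemize}
\end{thm}

\subsection{Regularity of the pricing rule and comparison with \cite{be1}}

We call $H$ \emph{bounded near the origin} if, for some $\e>0$, it is bounded on the set $\{(t,y):t\le\e,\ \sup_{s\le t}|y_s|\le\e\}$. The pricing rules of \cite{be1,be2} are continuous, so they have this property.

\begin{thm}\label{thm:reg}
For non-degenerate $\nu$, the following are equivalent.
\begin{itemize}
\item[(a)] $\int e^{\e|v|}\nu(dv)<\infty$ for some $\e>0$.
\item[(b)] $H^*$ is finite and continuous on $[0,1)\times\cC$.
\item[(c)] Some competitive equilibrium has a pricing rule that is bounded near the origin.
\end{itemize}
The implication from (a) to (b) holds for every $\nu$.
\end{thm}

For a lognormal prior, Theorem \ref{thm:fixed} provides the fixed point computed numerically in \cite{be1}, and Theorem \ref{thm:exist} provides an equilibrium. However, Theorem \ref{thm:reg} and Remark \ref{rem:C2} show that no equilibrium in the sense of \cite{be1} satisfies both (C1) and $\E\sup_t|Y_t|^2<\infty$.

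\begin{cor}\label{cor:be}
Let $n=1$. Suppose that $\nu$ has a finite exponential moment and is carried by an open interval on which it has a positive $C^1$ density. Then, for every $\gamma>0$, $(H^*,X^*)$ is an equilibrium in the sense of \cite[Section 2]{be1}. In particular, $H^*$ belongs to the class $C^{1,2}(\Lambda)$ of that paper, and $\partial_yH^*>0$ before maturity.
\end{cor}

\subsection{The break-even condition}

\begin{prop}\label{prop:doubling}
Let $n=1$, $\nu=N(0,1)$ and $K>0$. There is an equilibrium satisfying (C1) in which $\E[e^{-W}|\cF_0]=e^{-c^*(\tv)-K}$.
\end{prop}

Thus (C2) cannot be removed from Theorem \ref{thm:unique}. The example uses a discontinuous pricing rule that may take the value $\infty$. We do not know whether (C2) can be removed for the smooth rules of \cite{be1}.

\section{Proof of Theorem \ref{thm:exist}}\label{s:exist}

\subsection{Problem of the market maker}

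By Lemma \ref{lem:follmer}(ii), for $\nu$-almost every $v$ there is $\delta>0$ such that $\int e^{\delta|y|^2}\mu_v(dy)<\infty$. For such $v$, the drift $b^v$ is smooth on $[0,1)\times\R^n$. The equation for $\chi$ in \eqref{eq:strategy} therefore has a unique pathwise solution up to explosion, and this solution is measurable in $(\tv,B)$.

The law $\LL(\cdot\,|V=v)$ is the mixture of Brownian bridges whose endpoint has law $\mu_v$. Its density with respect to $\WW$ up to time $t<1$ is $\int\ell_t(\omega_t,y)\mu_v(dy)$. By Girsanov's theorem, it is the law of a weak solution of the same equation. So $\chi$ does not explode, it extends continuously to $[0,1]$, and $(\tv,\chi)$ has the law of $(V,\omega)$ under $\LL$. Differentiating $\ell_t$ gives
\begin{equation}\label{eq:b}
b^{\tv}(t,\chi_t)=\frac{\E[\chi_1-\chi_t|\cF_t]}{1-t}.
\end{equation}
Since $\E|\chi_1-\chi_t|\le(1-t)\E|\chi_1|+\sqrt{n(1-t)}$, the process $X^*$ has finite variation on $[0,1]$.

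By construction, $Y=X^*+B=\Phi(\chi)$. By Lemma \ref{lem:inverse}, $Y$ and $\chi$ generate the same filtration, and $P_t=H^*(t,Y)=\nabla\Gamma(t,\chi_t)$. Lemma \ref{lem:follmer}(i) now shows that $Y$ is an $\cF^m$-Brownian motion, that $P_t=\E[\tv|\cF^m_t]$, and that $P_1=\tv$.

\subsection{Informed trader's problem}

\emph{Step 1: $P$ is an $\cF$-semimartingale on $[0,1]$.}
On $(0,1)$ we have $dP=D^2\Gamma\,\big((b^{\tv}-P)dt+dB\big)$. Moreover, $\int_0^1|D^2\Gamma(t,\chi_t)|^2dt=\langle P,P\rangle_1<\infty$. The paths of $P$ are bounded, and those of $b^{\tv}(t,\chi_t)$ are bounded on $[0,1/2]$. As $0\le D^2\Gamma\le\Delta\Gamma\,I$, it suffices to prove that, for each $r>0$,
\begin{equation}\label{eq:semi}
\E\int_{1/2}^1\1_{\{|\chi_t|\le r\}}\,\Delta\Gamma(t,\chi_t)\,|b^{\tv}(t,\chi_t)|\,dt<\infty .
\end{equation}
Let $t\ge1/2$ and $|x|\le r$. From $\phi^*(y)\le|y|^2/2$ and $u(t,x)\ge e^{\phi^*(x)}$ we get
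\[
\E\big[|\chi_1-\chi_t|\,\big|\,\chi_t=x\big]=\frac1{u(t,x)}\int|y-x|\,e^{\phi^*(y)}\rho_{1-t}(y-x)\,dy\le C_r\sqrt{1-t}.
\]
The density $u(t,x)\rho_t(x)$ of $\chi_t$ is at most $C_r$ for these $(t,x)$. By the divergence theorem and Lemma \ref{lem:Gamma}(ii), $\int_{|x|\le r}\Delta\Gamma(t,x)dx\le C_r$. Together with \eqref{eq:b}, these bounds show that the expectation of the integrand in \eqref{eq:semi} is at most $C_r(1-t)^{-1/2}$.

\emph{Step 2: $X^*$ satisfies \eqref{eq:adm}.}
Condition on $\tv=v$. The process $\chi_t-t\chi_1$ is a Brownian bridge and $\chi_1$ has law $\mu_v$. Hence $\E\exp(\delta\sup_t|\chi_t|^2)<\infty$ for some $\delta>0$.

Fix $s>0$. On $[s,1]$ we have $|v-P_t|\le C_{s,v}(1+|\chi_t|)$, so Novikov's condition holds on each interval of a fine enough partition of $[s,1]$. This implies that $\cE(N)/\cE(N)_s$ is a martingale on $[s,1]$ \cite[Corollary 3.5.14]{ks}. Therefore $\E\,\cE(N)_1=\E\,\cE(N)_s$. As $s\downarrow0$, the right side tends to $1$, by Fatou's lemma and the bound $\E\,\cE(N)_s\le1$. Thus $X^*\in\cA(H^*)$.

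\emph{Step 3: Optimality.}
Let $X$ be any strategy whose price under $H^*$ is a continuous semimartingale on $[0,1]$. Then $\chi=Y+\int P\,dt$ equals $\Phi^{-1}(Y)$, and $P_t=\nabla\Gamma(t,\chi_t)$. On $(0,1)$,
\[
d\langle X,P\rangle=\tfrac12D^2\Gamma:(d\mq{Y}-I\,dt)+\tfrac12D^2\Gamma:d\mq{X}.
\]
Combining this with \eqref{eq:G1} and Lemma \ref{lem:Gamma}(iii) gives
\begin{equation}\label{eq:verif}
G=\tv\cdot\chi_1-\phi^*(\chi_1)-\tfrac12|\tv|^2-\tfrac12\int_0^1D^2\Gamma(t,\chi_t):d\mq{X}_t\ \le\ c^*(\tv).
\end{equation}
If $X$ is admissible, it follows that
\[
\E[e^{-W}|\cF_0]=\E[e^{-G}\cE(N)_1|\cF_0]\ge e^{-c^*(\tv)}.
\]
Equality holds for $X^*$, which has finite variation and satisfies $\tv=\nabla\phi^*(\chi_1)$.

\subsection{The equilibrium is competitive}

For $X=0$, the process $\chi=\Phi^{-1}(B)$ has law $\LL$ and is independent of $\tv$. So $P$ is a continuous $\cF$-martingale. Since $W=0$, \eqref{eq:verif} gives
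\[
\cE(N)_1=e^G=\exp\big(\tv\cdot\chi_1-\tfrac12|\tv|^2-\phi^*(\chi_1)\big).
\]
Given $\tv=v$, this has mean $\int e^{v\cdot x-|v|^2/2}g(dx)=1$. Hence (C1) holds.

For $X^*$, Lemma \ref{lem:follmer}(ii) gives $\E\langle N\rangle_1<\infty$. Thus $W=c^*(\tv)-N_1+\frac12\langle N\rangle_1$ is integrable. Also $\Pi=-\int_0^1Y\cdot dP$, and $\int Y\cdot dP$ is an $\cF^m$-martingale by Lemma \ref{lem:mart}. Hence (C2) holds. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{s:unique}

Fix a competitive equilibrium $(H,X)$ and write $\E[e^{-W}|\cF_0]=e^{-c(\tv)}$. By (C1), $0\le c<\infty$.

\subsection{Consequences of optimality}

\begin{lemma}\label{lem:indiff}
Let $\hat X\in\cA(H)$, and mark its associated quantities with a hat. If $\E[e^{-\hat W}|\cF_0]<\infty$ a.s., then $\hat G\le c(\tv)$ a.s.
\end{lemma}

\begin{proof}
The idea is that the trader can imitate $\hat X$ while acting as if the noise had a drift.

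Let $\Q=\cE(\hat N)_1\P$ and $B^\Q=B-\int(\tv-\hat P)dt$. Call a process $\beta$ \emph{elementary} if it is obtained as follows: take a bounded adapted process that is constant on the intervals $(t_i,t_{i+1}]$ of a finite grid, and set it to zero after a stopping time. We first show that every elementary $\beta$ satisfies
\begin{equation}\label{eq:dev}
\E^\Q\Big[\cE\Big(\int\beta\cdot dB^\Q\Big)_1e^{-\hat G}\,\Big|\,\cF_0\Big]\ge e^{-c(\tv)} .
\end{equation}
Represent all processes as non-anticipative Borel functionals of $(\tv,B)$. The equation
\[
\tilde B=B+\int\tilde\beta\,dt,\qquad\tilde\beta=\beta(\tv,\tilde B),
\]
has an adapted solution: solve it one grid interval at a time, and switch off the drift at the stopping time. The pair $(\tv,\tilde B)$ generates $\cF$. Under $\tilde\P=\cE(-\int\tilde\beta\cdot dB)_1\P$, it has the law that $(\tv,B)$ has under $\P$.

Consider the strategy $X'=\hat X(\tv,\tilde B)+\int\tilde\beta\,dt$. Its order flow is $\hat Y(\tv,\tilde B)$. Its price is therefore the continuous semimartingale $P'=\hat P(\tv,\tilde B)$, and \eqref{eq:G1} gives $G'=\hat G(\tv,\tilde B)$. Moreover,
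\[
\cE(N')_1\,\frac{d\P}{d\tilde\P}=\cE\Big(\int(\tv-P'+\tilde\beta)\cdot d\tilde B\Big)_1 .
\]
Hence, for every measurable $\Psi\ge0$,
\[
\E\big[\cE(N')_1\Psi(\tv,\tilde B)\,\big|\,\cF_0\big]=\E^\Q\Big[\cE\Big(\int\beta\cdot dB^\Q\Big)_1\Psi(\tv,B)\,\Big|\,\cF_0\Big].
\]
The choice $\Psi=1$ shows that $X'$ is admissible. The choice $\Psi=e^{-\hat G}$ and the optimality of $X$ give \eqref{eq:dev}.

Now let $\Lambda$ be a random variable with $0<\Lambda\le m$ for some constant $m$, and with $\E^\Q[\Lambda|\cF_0]=1$. Predictable representation is preserved by an equivalent change of measure, so $\Lambda=\cE(\int\beta\cdot dB^\Q)_1$ for some $\beta$ with $\int_0^1|\beta|^2dt<\infty$. Choose bounded step processes $\beta^j$ with $\int_0^1|\beta^j-\beta|^2dt\to0$ in probability. Their exponentials converge to $\E^\Q[\Lambda|\cF_\cdot]$ uniformly in probability. Switch off $\beta^j$ when its exponential reaches $2m$. We obtain elementary processes whose exponentials at time $1$ are bounded by $2m$ and converge to $\Lambda$ in probability.

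By assumption, $\E^\Q[e^{-\hat G}|\cF_0]<\infty$. Dominated convergence in \eqref{eq:dev}, along a subsequence, gives $\E^\Q[\Lambda e^{-\hat G}|\cF_0]\ge e^{-c(\tv)}$. Take
\[
\Lambda=\frac{\1_E+\e}{\Q(E|\cF_0)+\e},\qquad E=\{\hat G>c(\tv)\},
\]
and let $\e\downarrow0$. We find $\E^\Q[\1_E(e^{-\hat G}-e^{-c(\tv)})|\cF_0]\ge0$, which forces $\Q(E)=0$.
\end{proof}

Apply the lemma to $\hat X=X$. Since $\E[\cE(N)_1e^{-G}|\cF_0]=e^{-c(\tv)}$, we obtain
\begin{equation}\label{eq:Gc}
G=c(\tv)\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\int c\,d\nu\ge\int c^*d\nu$. If equality holds, then $c=c^*$ $\nu$-a.e.
\end{lemma}

\begin{proof}
Let $P^0$ and $\chi^0$ correspond to the strategy $0$, and put $A=\int_0^1P^0\cdot d\chi^0-\frac12\int_0^1|P^0|^2dt$. These quantities depend only on $B$. By Lemma \ref{lem:indiff} and \eqref{eq:G1},
\[
\tv\cdot\chi^0_1-\tfrac12|\tv|^2-A\le c(\tv)\quad\text{a.s.}
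\]
Let $\phi(x)$ be the supremum of $v\cdot x-a$ over all $(v,a)$ in the support of the law of $(\tv,c(\tv)+\frac12|\tv|^2)$. Then $\phi$ is convex, and $c_\phi\le c$ $\nu$-a.e. Since $\tv$ and $B$ are independent, Fubini's theorem gives $\phi(\chi^0_1)\le A$ a.s.

By (C1), there is $v_0$ such that
\[
\cE\Big(\int(v_0-P^0)\cdot dB\Big)_1=\exp\big(v_0\cdot\chi_1^0-\tfrac12|v_0|^2-A\big)
\]
is a probability density. Under the corresponding measure, $\chi^0_1$ has law $N(v_0,I)$. Therefore
\[
\int e^\phi dg=\E\big[e^{\phi(\chi^0_1)-A}\big]\le1 .
\]
So $\phi$ is finite almost everywhere, hence everywhere by convexity, and $\phi\in\cK$. Theorem \ref{thm:fixed} gives $\int c\,d\nu\ge J(\phi)\ge J(\phi^*)$. In case of equality, $\phi=\phi^*$, so $c\ge c^*$, and therefore $c=c^*$ $\nu$-a.e.
\end{proof}

\subsection{Consequences of rational pricing}

\emph{Step 1: Integrability.}
By \eqref{eq:Gc},
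\[
c(\tv)+\tfrac14\langle N\rangle_1=W+2\log\cE(N/2)_1\le W+2\,\cE(N/2)_1 .
\]
Since $W$ is integrable, so are $c(\tv)$ and $\langle N\rangle_1=\int_0^1|\tv-P|^2dt$.

\emph{Step 2: A Brownian motion for the market maker.}
Write the $\cF$-local martingale part of $P$ as $\int\lambda\,dB$, and let $S=(\lambda\lambda^\top)^{1/2}$. Since $d\mq{P}=S^2dt$, we may take $S$ to be $\cF^m$-predictable. The polar decomposition gives $\tr\lambda\le\tr S$, with equality only if $\lambda=S$.

Extend the probability space by an independent Brownian motion $B'$, and let $(\cG_t)$ be generated by $(\cF^m_t)$ and $B'$. With $S^+$ the pseudo-inverse of $S$, set
\[
\bar B=\int S^+dP+\int(I-S^+S)\,dB' .
\]
By L\'evy's theorem, $\bar B$ is a $\cG$-Brownian motion. Also $dP=S\,d\bar B$ and $P_t=\E[\tv|\cG_t]$. By Step 1 and Lemma \ref{lem:mart}, the variable
\[
L=(\tv-P_1)\cdot\bar B_1+\int_0^1\bar B\cdot dP
\]
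is integrable, and $\E[L|\cG_t]=\int_0^t\bar B\cdot dP$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\tv\cdot\bar B_1-\int_0^1P\cdot d\bar B=L+\int_0^1\tr S\,dt .
\end{equation}

\emph{Step 3: The duality identity.}
Let $\bar\chi=\bar B+\int P\,dt$. Its drift is adapted and a.s.\ square integrable, so its law is absolutely continuous with respect to $\WW$ \cite[Theorem 7.4]{ls}, and hence with respect to $\LL$. By Lemmas \ref{lem:follmer} and \ref{lem:inverse}, almost surely $\bar\chi\in\cD$, and $q_t=\nabla\Gamma(t,\bar\chi_t)$ extends continuously to $[0,1]$ with $q_1=\nabla\phi^*(\bar\chi_1)$. Put
\[
M=\int(P-q)\cdot d\bar B,\qquad F=\phi^*(\bar\chi_1)+(\phi^*)^c(\tv)-\tv\cdot\bar\chi_1\ge0 .
\]
Lemma \ref{lem:Gamma}(iii) and \eqref{eq:ibp} give
\begin{align*}
c^*(\tv)&=F+\tv\cdot\bar\chi_1-\tfrac12|\tv|^2-\int_0^1q\cdot d\bar\chi+\tfrac12\int_0^1|q|^2dt\\
&=F+L+\int_0^1\tr S\,dt-\tfrac12\int_0^1|\tv-P|^2dt+M_1+\tfrac12\langle M\rangle_1 .
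\end{align*}
On the other hand, \eqref{eq:G2} and \eqref{eq:Gc} give
\[
c(\tv)=-\Pi+\int_0^1\tr\lambda\,dt-\tfrac12\int_0^1|\tv-P|^2dt .
\]
Subtracting, we obtain
\begin{equation}\label{eq:dual}
c^*(\tv)-c(\tv)=\Big[F+\int_0^1\tr(S-\lambda)\,dt+\tfrac14\langle M\rangle_1\Big]+L+\Pi-2\log\cE(-M/2)_1 .
\end{equation}
The three terms in the bracket are nonnegative. We have $\E L=0$, and $\E\Pi\ge0$ by (C2). The last term is at least $2(1-\cE(-M/2)_1)$, which is integrable with nonnegative mean. By Lemma \ref{lem:lower}, the left side has nonpositive mean.

Consequently, the left side has mean zero and the bracket vanishes a.s. Lemma \ref{lem:lower} and \eqref{eq:dual} then yield
\[
c=c^*,\qquad F=0,\qquad\lambda=S,\qquad P=q,\qquad L+\Pi=0 .
\]

\emph{Step 4: Identification.}
The equality $P=q$ means that $\Phi(\bar\chi)=\bar B$. By Lemma \ref{lem:inverse}, $\bar\chi=\Phi^{-1}(\bar B)$ has law $\LL$, and $P=H^*(\cdot,\bar B)$. Since $F=0$ and $\bar\chi_1$ has a density, $\tv=\nabla\phi^*(\bar\chi_1)$. By Lemma \ref{lem:follmer}(i), $S_t=D^2\Gamma(t,\bar\chi_t)$, which is invertible because $\nu$ is non-degenerate.

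By (C2) and the independence of $B'$,
\[
\int_0^t(\bar B-Y)\cdot dP\le\E[L+\Pi\,|\,\cG_t]=0 .
\]
A nonpositive local martingale that starts at $0$ vanishes. Hence $\int_0^1|S(\bar B-Y)|^2dt=0$, and $Y=\bar B$. This proves (i) and (ii).

Finally, $dP=S\,dY$ and $\lambda=S$ show that the $\cF$-local martingale part of $Y$ is $B$. So $X$ is the finite variation part of $Y$. If $X$ is adapted to the filtration of $(\tv,Y)$, this filtration is $\cF$. The canonical decomposition of $Y$ is then determined by the law of $(\tv,Y)$, and is therefore the same as under $(H^*,X^*)$. Thus $\Phi^{-1}(Y)$ solves the first equation in \eqref{eq:strategy}. Pathwise uniqueness gives $X=X^*$. \qed

\section{Proofs of the remaining results of Section \ref{s:main}}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Assume (a). Under $\LL$ we have $\omega_1=\hat B_1+\int_0^1p_t\,dt$, where $p$ is a martingale closed by $V\sim\nu$. By the Jensen and Cauchy--Schwarz inequalities, $\mu$ has a finite exponential moment. The second formula in \eqref{eq:u} then shows that $\Gamma$ is smooth, and $k$ is bounded, on a neighbourhood of $(0,0)$ in $[0,1)\times\R^n$. Also $\nabla\Gamma(0,0)=\E^\LL\omega_1=\E\tv$.

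Hence $\cD=\cC$, and for every $y\in\cC$ the equation $x_t=y_t+\int_0^t\nabla\Gamma(s,x_s)ds$ has a local solution. It is global by Lemma \ref{lem:Gamma}(ii). It depends continuously on $y$, because $\nabla\Gamma$ is locally Lipschitz along its graph for $t<1$ and has linear growth near $t=1$. This proves (b). Theorem \ref{thm:exist} shows that (b) implies (c).

Assume (c), with $|H|\le C$ on the set associated with $\e$. By Theorem \ref{thm:unique}, $\chi=Y+\int P\,dt$ has law $\LL$ and $P_t=\nabla\Gamma(t,\chi_t)$. Let $0<t\le\min(\e,\e/(4C))$, and consider the event $\{\sup_{s\le t}|\chi_s|\le\e/2\}$. On this event $|Y|$ cannot reach $\e$ by time $t$, since at the first such time we would have $|Y|\le\e/2+Ct<\e$. So $|\nabla\Gamma(t,\chi_t)|\le C$ on this event.

Since $\LL$ is equivalent to $\WW$, the law of $\chi_t$ on this event charges every open subset of $\{|x|<\e/2\}$. Hence $|\nabla\Gamma(t,x)|\le C$ on this ball. As $\Gamma(t,0)\le0$, we get $\Gamma(t,x)\le C\e$ there. Letting $t\downarrow0$ in \eqref{eq:u} and using Fatou's lemma gives $\int e^{x\cdot y}\mu(dy)<\infty$ for $|x|<\e/2$. Since $\nabla\phi^*$ has linear growth and pushes $\mu$ to $\nu$, (a) follows.
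\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:be}]
In terms of distribution functions, $(\phi^*)'=F_\nu^{-1}\circ F_\mu$. Here $F_\nu^{-1}$ is $C^2$ on $(0,1)$ and $F_\mu'=e^{\phi^*}\rho_1$. This gives first $\phi^*\in C^2$, and then $\phi^*\in C^3$.

Split $e^{\phi^*}$ in \eqref{eq:u} with a smooth cutoff. Because $\phi^*(y)\le y^2/2$, the contribution of the distant part and its derivatives tend to $0$ locally uniformly as $t\uparrow1$. Hence $\Gamma_x,\Gamma_{xx},\Gamma_{xxx}$ extend continuously to $t=1$, and so does $\Gamma_{tx}=-\frac12\Gamma_{xxx}-\Gamma_x\Gamma_{xx}$.

By the preceding proof, $H^*(t,y)=\Gamma_x(t,\Phi^{-1}(y)_t)$ is continuous on $[0,1]\times\cC$. It\^o's formula shows that it has the continuous path derivatives
\[
\partial_tH^*=-\tfrac12\Gamma_{xxx},\qquad\partial_yH^*=\Gamma_{xx},\qquad\partial_{yy}H^*=\Gamma_{xxx},
\]
all evaluated at $(t,\Phi^{-1}(y)_t)$. We have $\Gamma_{xx}>0$ for $0<t<1$ by Lemma \ref{lem:Gamma}(i). Its proof also applies at $(0,0)$, near which $\Gamma$ is now smooth. In particular, every continuous semimartingale strategy has a semimartingale price, so $\cA(H^*)$ is the admissible set of \cite{be1}.

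Finally, $H^*(\cdot,B)$ is a martingale whose terminal law is $\nu$. It is therefore square integrable, as \cite{be1} requires. Theorem \ref{thm:exist} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Here $\phi^*(x)=ax^2/2+\text{const}$ with $a^2=1-a$ and $a>0$. The pricing rule is $H^*(t,w)=\int_0^t\lambda_s\,dw_s$ with $\lambda_s=a/(1-a(1-s))$, as in \cite{cho}. We add to $X^*$ a doubling strategy in the style of Dudley \cite{dudley}.

Choose $\e>0$ so small that $\E\log|1-\e B_1|<0$, and let $t_j=(j-1)/(2j)$. For $j\ge1$, choose a continuous function $a_j$ that vanishes outside $(t_j,t_{j+1})$, has total variation $O(j)$, and satisfies $\int a_j^2\lambda^2dt=\e^2$. We require in addition that $a_1(t)=\alpha t^{1/4}$ near $0$, for some $\alpha>0$. For a path $w$, with $P=H^*(\cdot,w)$, define
\[
D_1=K,\qquad D_{j+1}=D_j\Big(1+\int P\,da_j\Big),\qquad U(w)=\sum_jD_ja_j .
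\]
Call $w$ \emph{good} if $\sum_jj|D_j|<\infty$. In that case $U$ is continuous, has finite variation and vanishes on $[1/2,1]$. For every $v$,
\begin{equation}\label{eq:K}
\int_0^1(v-P)\,dU=\sum_j(D_j-D_{j+1})=K .
\end{equation}
Under $\WW$, the variables $\int P\,da_j=-\int a_j\,dP$ are independent $N(0,\e^2)$. By the law of large numbers, $D_j\to0$ exponentially, so almost every path is good.

The number $D_j$ depends only on $w$ up to time $t_j$. Hence the equation $y=w+U(w)$ determines $w$ on $[0,1/2)$ non-anticipatively. If $w$ is good, it extends continuously by $w=y$ on $[1/2,1]$. Let $E$ be the $\WW$-null set of paths with $y_t/t^{1/4}\to\alpha K$ as $t\downarrow0$. Put $H=H^*$ outside $E$. On $E$, put $H(t,y)=H^*(t,w)$ if $t<1/2$ or $w$ is good, and $H(t,y)=\infty$ otherwise. Then (C1) holds.

Let $Y^*=X^*+B$ and $X=X^*+U(Y^*)$. The order flow $X+B$ lies in $E$ and generates the same filtration as $Y^*$, and its price under $H$ is $H^*(\cdot,Y^*)$. So $X$ is admissible and the price is rational. By \eqref{eq:K}, $X$ earns $K$ more than $X^*$.

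Conversely, let $X'\in\cA(H)$. The event $\{X'+B\in E\}$ belongs to $\cF_0$. Subtract $U(w)$ from $X'$ on this event. The result is a strategy in $\cA(H^*)$ with the same price, and by \eqref{eq:K} its profit is smaller by at most $K$. Theorem \ref{thm:exist} now shows that $X$ is optimal.
\end{proof}

\section{Construction of the Fixed Point}\label{s:construct}

\subsection{Proof of Theorem \ref{thm:fixed}}

\emph{Step 1: A minimizer exists.}
Let $\phi\in\cK$. Integrating $e^{\phi(x)}\ge e^{v\cdot x-\phi^c(v)}$ against $g$ gives $c_\phi\ge0$. By conjugation, $\phi(x)\le|x|^2/2$. The function $\frac12((|x|-1)^+)^2-C$ belongs to $\cK$ for large $C$, and for it $c_\phi(v)=|v|+C$. Hence $0\le\inf_\cK J<\infty$.

Let $(\phi_j)$ be a minimizing sequence. Fix a ball of $\nu$-measure at least $1/2$. It contains points $v_j$ such that $c_{\phi_j}(v_j)$ is bounded. Therefore
\[
-C(1+|x|)\le\phi_j(x)\le|x|^2/2 .
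\]
A subsequence converges locally uniformly to a convex function $\phi$, and along it $\phi^c\le\liminf\phi_j^c$. Two applications of Fatou's lemma show that $\phi\in\cK$ and that $\phi$ minimizes $J$. Adding a positive constant to $\phi$ decreases $J$, so $\int e^\phi dg=1$.

\emph{Step 2: A minimizer is a fixed point.}
Let $\eta$ be bounded and continuous. Put $\phi_\e=(\phi^c+\e\eta)^c$ and $z_\e=\int e^{\phi_\e}dg$. Then $|\phi_\e-\phi|\le|\e|\|\eta\|_\infty$ and $\phi_\e^c\le\phi^c+\e\eta$. Comparing $\phi$ with $\phi_\e-\log z_\e\in\cK$ gives
\begin{equation}\label{eq:EL}
\e\int\eta\,d\nu+\log z_\e\ge0\qquad\text{for all }\e\in\R .
\end{equation}
Let $\phi$ be differentiable at $x$. The function $\phi^c$ is superlinear, so the supremum defining $\phi_\e(x)$ is attained at some $v_\e$. We have $\phi(x)+\phi^c(v_\e)-x\cdot v_\e\le2|\e|\|\eta\|_\infty$, and hence $v_\e\to\nabla\phi(x)$ as $\e\to0$. Moreover,
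\[
-\e\eta(\nabla\phi(x))\le\phi_\e(x)-\phi(x)\le-\e\eta(v_\e).
\]
By dominated convergence, the derivative of $z_\e$ at $0$ is $-\int\eta(\nabla\phi)e^\phi dg$. Thus \eqref{eq:EL} gives $\int\eta\,d\nu=\int\eta(\nabla\phi)e^\phi dg$.

\emph{Step 3: Uniqueness.}
Let $\phi$ be any fixed point, let $\xi$ have law $e^\phi g$, and put $v=\nabla\phi(\xi)$. For $\psi\in\cK$, let $r=\psi(\xi)-\phi(\xi)$, so that $\E e^r\le1$. Young's inequality is an equality for $\phi$ at $(\xi,v)$. Therefore
\[
c_\psi(v)\ge c_\phi(v)-r=c_\phi(v)+(e^r-1-r)+(1-e^r).
\]
Taking expectations gives $J(\psi)\ge J(\phi)+\E[e^r-1-r]$. So $\phi$ minimizes $J$, and every minimizer $\psi$ has $r=0$ a.s., that is, $\psi=\phi$. \qed

\subsection{Proofs of Lemmas \ref{lem:Gamma}, \ref{lem:follmer} and \ref{lem:inverse}}

In this subsection $\phi=\phi^*$, and $\pi_{t,x}(dy)=\ell_t(x,y)\mu(dy)/u(t,x)$. This is the conditional law of $\omega_1$ given $\omega_t=x$ under $\LL$.

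\begin{proof}[Proof of Lemma \ref{lem:Gamma}]
The bound $\phi\le|x|^2/2$ justifies differentiation under the integral for $t>0$, and gives continuity up to $t=1$. The equation for $\Gamma$ is the heat equation for $u$. Together with Jensen's inequality, the same bound gives
\[
\phi(x)\le\Gamma(t,x)\le\frac{|x|^2}{2t}-\frac n2\log t .
\]
For a unit vector $z$ and almost every $y$, convexity gives
\[
e^{\phi(y+hz)}+e^{\phi(y-hz)}-2e^{\phi(y)}\ge h^2(\partial_z\phi(y))^2e^{\phi(y)}.
\]
Hence $\partial_{zz}u\ge u\int(\partial_z\phi)^2d\pi_{t,x}$. Since also
\begin{equation}\label{eq:grad}
\nabla\Gamma(t,x)=\int\nabla\phi\,d\pi_{t,x},
\end{equation}
we obtain $\partial_{zz}\Gamma\ge\mathrm{Var}_{\pi_{t,x}}(\partial_z\phi)$. As $\pi_{t,x}$ is equivalent to $\mu$, this variance is positive when $\nu$ is non-degenerate. This proves (i).

A convex function lying between an affine and a quadratic function has subgradients of linear growth. Also $u(t,0)\le\int e^\phi dg=1$, because $e^\phi$ is convex. This proves (ii).

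For (iii), apply It\^o's formula on $[s,t]\subset(0,1)$. We have $\Gamma(t,\chi_t)\to\phi(\chi_1)$ as $t\uparrow1$. As $s\downarrow0$, Fatou's lemma gives $\liminf\Gamma(s,\chi_s)\ge0$, while convexity gives $\Gamma(s,\chi_s)\le\Gamma(s,0)+q_s\cdot\chi_s\le q_s\cdot\chi_s\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:follmer}]
By \eqref{eq:grad} and the Markov property, $p_t=\E^\LL[V|\omega_s,s\le t]$ for $0<t<1$. The variable $V$ has law $\nu$, so it is integrable. Martingale convergence and Blumenthal's law give the limits $\E\tv$ at $t=0$ and $V$ at $t=1$. The density process of $\LL$ is $u(t,\omega_t)=\cE(\int p\cdot d\omega)_t$. The rest of (i) follows from the theorems of Girsanov and It\^o.

The identity $\omega_1=\hat B_1+\int_0^1p_t\,dt$ gives $\E^\LL|\omega_1|<\infty$. Let $f(x)=\phi(x)-|x|^2/2$, so that $\mu$ has density $(2\pi)^{-n/2}e^f$. Then
\[
0\le c^*(V)=-\tfrac12|V-\omega_1|^2-f(\omega_1).
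\]
With $\delta=1/(n+2)$, H\"older's inequality gives
\[
\E^\LL e^{\delta|V-\omega_1|^2/2}\le C\int e^{(1-\delta)f}dx\le C\Big(\int(1+|x|)e^fdx\Big)^{1-\delta}\Big(\int\frac{dx}{(1+|x|)^{n+1}}\Big)^\delta<\infty .
\]

For the last bound, write $\omega_t=t\omega_1+\sqrt{t(1-t)}\,\zeta$, with $\zeta$ standard Gaussian and independent of $\omega_1$. Consider the estimator $\eta_t=t^{-1}\omega_t\1_{\{|\omega_t|>t^{1/4}\}}$. On $\{|\omega_t|\le t^{1/4}\}$ we have $|\omega_1|\le t^{-3/4}(1+|\zeta|)$. On the complement, $|\omega_1-\eta_t|^2\le|\zeta|^2/t\le t^{-5/4}|\zeta|^2|\omega_t|$. Therefore
\[
\E^\LL|\omega_1-\eta_t|^2\le t^{-3/4}\,\E^\LL\big[|\omega_1|(1+|\zeta|)\big]+t^{-5/4}\,\E^\LL\big[|\zeta|^2|\omega_t|\big]\le Ct^{-3/4}.
\]
A conditional expectation minimizes the conditional mean square error. Hence $\E^\LL|V-p_t|^2\le\E^\LL|V-\eta_t|^2\le Ct^{-3/4}$, which is integrable in $t$.
\end{proof}

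\begin{proof}[Proof of Lemma \ref{lem:inverse}]
Let $m$ and $\Sigma$ be the mean and covariance of $\pi_{t,x}$. Differentiating $\ell_t$ gives
\begin{equation}\label{eq:moments}
\nabla\Gamma=\frac{m-x}{1-t},\qquad D^2\Gamma=\frac{\Sigma}{(1-t)^2}-\frac I{1-t},\qquad\frac ku=|m|^2+\tr\Sigma .
\end{equation}
For $t\le1/2$ and $|x|\le1$, the function $u\geq e^\phi$ is bounded below. So on this set
\[
|\nabla\Gamma|\le C(1+k),\qquad0\le D^2\Gamma\le Ck\,I .
\]
The first bound and Lemma \ref{lem:Gamma}(ii) show that $\Phi$ is well defined.

Let $x,x'\in\cD$ satisfy $\Phi(x)=\Phi(x')$ on $[0,t]$. Choose $\e\le t\wedge\frac12$ such that $|x|,|x'|\le1$ on $[0,\e]$. The function $z\mapsto e^{|z|^2/(2(1-s))}k(s,z)$ is a mixture of exponentials, hence convex. Thus, for $s\le\e$ and $z$ on the segment $[x_s,x'_s]$,
\[
k(s,z)\le e\,\big(k(s,x_s)+k(s,x'_s)\big).
\]
It follows that, for $r\le\e$,
\[
|x_r-x'_r|\le C\int_0^r\big(k(s,x_s)+k(s,x'_s)\big)|x_s-x'_s|\,ds .
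\]
The weight is integrable, so Gronwall's lemma gives $x=x'$ on $[0,\e]$. After time $\e$, the drift is locally Lipschitz for $t<1$ and has linear growth. Hence $x=x'$ on $[0,t]$, and a solution on $[0,t]$ can be continued to $[0,1]$ for any continuation of the path $y$.

By the Lusin--Souslin theorem \cite[Theorem 15.1]{kechris}, an injective Borel map between standard Borel spaces has a Borel range and a Borel inverse. This applies to $\Phi$.

Finally, \eqref{eq:moments} gives
\[
k/u=|x+(1-t)\nabla\Gamma|^2+(1-t)^2\Delta\Gamma+n(1-t).
\]
Under $\LL$, the processes $u(t,\omega_t)$ and $p_t$ have bounded paths, and $\int_0^1|D^2\Gamma(t,\omega_t)|^2dt=\langle p,p\rangle_1<\infty$. So $\LL(\cD)=1$, and $\Phi(\omega)=\hat B$ has law $\WW$.
\end{proof}

\appendix
\section{An auxiliary result}

The next lemma is needed only when $\nu$ has no second moment.

\begin{lemma}\label{lem:mart}
Let $\tv$ be integrable, and let $P_t=\E[\tv|\cG_t]$ be continuous with $\E\int_0^1|\tv-P_t|^2dt<\infty$. Let $\bar B$ be a $\cG$-Brownian motion. Then $\int\bar B\cdot dP$ is a martingale on $[0,1]$, and $(\tv-P_1)\cdot\bar B_1$ is integrable with zero conditional mean given $\cG_1$.
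\end{lemma}

\begin{proof}
For $s<t$, the identity $\E|\tv-P_s|^2=\E|\tv-P_t|^2+\E|P_t-P_s|^2$ holds in $[0,\infty]$. Thus $\E|\tv-P_t|^2$ is nonincreasing in $t$, and it is at most $C/t$. This gives the second claim.

The increments $\Delta_j=P_{2^{-j}}-P_{2^{-j-1}}$ satisfy $\|\Delta_j\|_1\le C$ and $\|\Delta_j\|_2\le C2^{j/2}$. By interpolation, $\|\Delta_j\|_{3/2}\le C2^{j/3}$. By the Doob and Burkholder--Davis--Gundy inequalities, the same bound holds for
\[
Q_j=\big(\langle P,P\rangle_{2^{-j}}-\langle P,P\rangle_{2^{-j-1}}\big)^{1/2}.
\]
Hence
\[
\E\Big\langle\int\bar B\cdot dP\Big\rangle_1^{1/2}\le\sum_{j\ge0}\Big\|\sup_{t\le2^{-j}}|\bar B_t|\Big\|_3\|Q_j\|_{3/2}\le C\sum_{j\ge0}2^{-j/6}<\infty .\qedhere
\]
\end{proof}

\end{document}
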